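# Vortex Confinement in Anisotropic Driven Open Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the interaction of vortices in the compact anisotropic Kardar-Parisi-Zhang (KPZ) equation at arbitrarily large distances. Whenever the two non-linearities have opposite signs, we find the vortex in closed form. Distant perturbations reach its core with an anomalous exponent $s<1$, which we calculate exactly. For weak non-linearity at and near full anisotropy, and in the limit of low vortex mobility, we prove that a vortex and an antivortex attract in every orientation with a force that decays as $R^{-s}$. The logarithmic Coulomb potential is thus replaced by a power law, and an isolated pair is bound at any noise strength.

*Introduction.*—In a two-dimensional $XY$ system in equilibrium, the energy and the entropy of a vortex pair both grow as the logarithm of its size. The Kosterlitz-Thouless (KT) transition results from their competition [1], and is therefore sensitive to any change of the vortex interaction at large distances. Such changes occur out of equilibrium. The phase of a driven-dissipative condensate [2] or of a pattern of moving stripes [3] obeys the compact KPZ equation. If this equation is isotropic, vortices emit waves, their interaction is screened, and they unbind at any noise level [4,5].

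Strong anisotropy suppresses these waves [6,7]. Sieberer and Altman [7] calculated the force between vortices at distance $R$ to second order in the non-linearity $\alpha$. At full anisotropy they found an attractive correction $\propto\alpha^2\ln^2(R/a)/R$, where $a$ is the core size. Their expansion fails at the scale $L_v\sim ae^{1/\alpha}$. They also observed that, away from full anisotropy, the phase of a vortex grows as $\ln r$, and asked how this affects the interaction at asymptotic distances.

Later work has relied on the same truncated force [8], and the interaction at large scales is commonly taken to be of KT type [9]. For isotropic systems the logarithms have been summed by matched asymptotics [10], with the aid of a Cole-Hopf transformation that is not available for an anisotropic dipole.

In this paper, we remove the restriction $R\ll L_v$ and find that the asymptotic force is not of Coulomb form. The mechanism is simple. The phase gradient of a vortex advects small perturbations with a velocity $\sim1/r$. Advection therefore competes with diffusion equally on all scales, and it changes the power law with which the field of one vortex arrives at the core of another. Derivations are given in the Supplemental Material.

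*Model.*—We consider the equation

$$\partial_t\theta=D\left[\nabla^2\theta+\alpha_x(\partial_x\theta)^2+\alpha_y(\partial_y\theta)^2\right]+\eta\tag{1}$$

for a compact phase $\theta$ with white noise $\eta$. In the *strongly anisotropic* (SA) regime, the axes can be labeled such that $\alpha_x>0>\alpha_y$. We write $\alpha=(\alpha_x-\alpha_y)/2$ and $\alpha_+=(\alpha_x+\alpha_y)/2$. The *fully anisotropic* (FA) case is $\alpha_+=0$.

As in Refs. [5,7], we take the vortex mobility $\mu$ to be small, so that forces follow from the static, noiseless phase gradient $\mathbf u$:

$$\nabla\times\mathbf u=2\pi n,\qquad\nabla\cdot\mathbf u+\alpha_xu_x^2+\alpha_yu_y^2=0.\tag{2}$$

For a dipole, $n=\rho(\mathbf r-\mathbf r_+)-\rho(\mathbf r-\mathbf r_-)$. The core profile $\rho$ is any smooth radial function of unit weight that vanishes for $r>a$. The sample is a disc of radius $L$ centered on the dipole, and the phase on its rim is held at the $XY$ value. In terms of the dual electric field $\mathbf E=-\hat{\mathbf z}\times\mathbf u$, the vortices move according to

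$$\frac{d\mathbf r_\pm}{dt}=\mu\mathbf F_\pm+\boldsymbol\xi_\pm,\qquad\mathbf F_\pm=\pm\int d^2r\,\rho(\mathbf r-\mathbf r_\pm)\,\mathbf E(\mathbf r).\tag{3}$$

The $\boldsymbol\xi_\pm$ are independent white noises of strength $2\mu T$.

*Structure of a single vortex.*—Throughout the SA regime, and for any strength of the non-linearity, Eq. (1) without noise has the stationary solution

$$\theta_*=\mathrm{Re}\left[(b-i)\ln(x+\tau y)\right],\qquad\tau=i\sqrt{-\frac{\alpha_x}{\alpha_y}}\,\frac{m+i}{|m+i|},\tag{4}$$

where

$$b=\frac1{\alpha_x}+\frac1{\alpha_y},\qquad m=\frac1{\alpha_x}-\frac1{\alpha_y}.$$

It winds once around the origin and grows as $b\ln r$. Equation (4) contains the FA vortex of Ref. [7], as well as the first-order result $b\approx-2\alpha_+/\alpha^2$ obtained there. The value of $b$ does not depend on the core: every stationary vortex with $|\nabla\theta|=O(1/r)$ obeys $\theta/\ln r\to b$.

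Equation (4) is the simplest member of a family of exact solutions. If $W(\zeta,t)$ is holomorphic in $\zeta=x+\tau y$ and $\partial_tW=D(1+\tau^2)\partial_\zeta^2W$, then $\mathrm{Re}[(b-i)\ln W]$ solves the noiseless Eq. (1) away from the zeros of $W$. These zeros are vortices of equal charge, and they move like the poles of the Burgers equation [11]. A related complex structure is known for anisotropic growth without diffusion [12].

*Response to distant perturbations.*—Let $X$ and $Y$ be coordinates along the minor and major axes of the ellipses $|\zeta|=\text{const}$. A small static perturbation of Eq. (4) obeys

$$\mathcal L\,\delta\theta\equiv\left[\nabla^2+\frac{4k\,(X\partial_X-Y\partial_Y)}{(1+k)X^2+(1-k)Y^2}\right]\delta\theta=0,\qquad k=\sqrt{\frac{1+b^2}{1+m^2}}.\tag{5}$$

The whole SA regime is thus described by one parameter $0<k<1$. For $k=0$, a uniform gradient $\delta\theta=X$ is a solution. For $k>0$ it is deformed into $\delta\theta=r^sf(\vartheta)$, where $\vartheta$ is the angle from the $X$ axis. The exponent satisfies

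$$\frac{2(1-s)}{3+s}=k-\cfrac{k^2}{d_3-\cfrac{k^2}{d_5-\cfrac{k^2}{d_7-\cdots}}},\qquad d_n=\frac{2(n^2-s^2)}{n^2-(s+2)^2}.\tag{6}$$

We prove that $0<s<1$ for all $0<k<1$, and that $s\to0$ for $k\to1$. For small $k$, $s=1-2k+k^2+k^3+O(k^4)$. The mode that derives from $\delta\theta=Y$ has the exponent obtained by $k\to-k$.

Hence, in linear response, the logarithmic term in Eq. (4) causes no screening anywhere in the SA regime. The gradient of a perturbation imposed at a distance $R$ *grows* toward the core, by a factor $\sim(R/a)^{1-s}$.

*Vortex interaction.*—A second vortex is not a small perturbation, and we have to control the full non-linear problem (2). Let $\mathbf R=\mathbf r_+-\mathbf r_-=R(\cos\phi,\sin\phi)$ and $\mathbf e_{1,2}=(\pm1,1)/\sqrt2$. Our main result is the following.

Fix any $b_{\max}$. There is an $\alpha_0>0$ such that for $\alpha<\alpha_0$, $|b|\le b_{\max}$, $R\ge2a$, and $L\ge R^2/a$, Eq. (2) has a unique solution, and

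$$\mathbf F_+=-\frac{\Lambda\cos(\phi-\gamma)\,\mathbf e_1+\Lambda^{-1}\sin(\phi-\gamma)\,\mathbf e_2}{R\sin2\gamma}+O\!\left(\frac{\alpha\Lambda}{R}\right).\tag{7}$$

Here, $\alpha_0$ and the constant in the error term depend only on $b_{\max}$ and the shape of the core. In particular, they do not depend on $R$, $\phi$, or $L$. The amplification factor $\Lambda(R)\ge1$ and the angle $\gamma(R)$ are properties of a single vortex. The angle stays in a closed subinterval of $(0,\pi/2)$, and

$$\Lambda=(R/a)^{1-s+o(1)}\qquad(R\to\infty).\tag{8}$$

The condition on $b$ defines a region $|\alpha_+|\lesssim b_{\max}\alpha^2/2$ around the FA line. It includes vortices whose logarithmic part is much larger than their winding.

The force on the antivortex follows by reflection. The relative motion is driven by $\mathbf F=(\mathbf F_+-\mathbf F_-)/2$, with components

$$\begin{aligned}F_x&=-\frac{\cos\phi}{2\sqrt2R}\left(\frac{\Lambda}{\sin\gamma}+\frac1{\Lambda\cos\gamma}\right)+O\!\left(\frac{\alpha\Lambda}{R}\right),\\ F_y&=-\frac{\sin\phi}{2\sqrt2R}\left(\frac{\Lambda}{\cos\gamma}+\frac1{\Lambda\sin\gamma}\right)+O\!\left(\frac{\alpha\Lambda}{R}\right).\end{aligned}\tag{9}$$

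For every orientation, the radial component is attractive and exceeds $\Lambda/(3R)$ in magnitude. It therefore decays as $R^{-s+o(1)}$.

In the FA case the result is sharper. There, $\gamma=\pi/4$ and $\Lambda=(R/a)^{1-s}[1+O(\alpha)]$ at all distances, so that

$$\mathbf F=-\frac{\cosh[(1-s)\ln(R/a)]}{R}\left[\hat{\mathbf R}+O(\alpha)\right].\tag{10}$$

The exponent is the exact one with $k=\alpha/\sqrt{4+\alpha^2}$, i.e., $1-s=\alpha-\alpha^2/4-\alpha^3/4+\dots$. Thus, $L_v$ marks a crossover from Coulomb attraction to confinement. Beyond it, the individual forces are strongly non-reciprocal: to leading order, the vortex is pulled along one diagonal and the antivortex along the other.

Expanding Eq. (10) gives the correction $\alpha^2\ln^2(R/a)/(2R)$ of Ref. [7]. That calculation also provides a test of the exponent at the next order. The two modes of Eq. (5) amplify $\mathbf F_+$ by the matrix $\exp[(\alpha\sigma_x-\alpha^2/4+\dots)\ln(R/a)]$, where $\sigma_x$ is the Pauli matrix. Applied to the non-logarithmic FA terms of orders $\alpha^0$ and $\alpha^1$ in Ref. [7], this matrix generates all logarithmic terms of orders $\alpha$ and $\alpha^2$ found there, including the sub-leading ones.

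*Vortex binding.*—Consider one pair evolving under Eq. (3), with a reflecting boundary at $R=2a$. In equilibrium, its mean square size diverges for $T\ge1/4$. In the FA case, we find instead the stationary tail

$$-\ln\mathrm{Prob}(R>r)=[1+O(\alpha)]\,\frac{U(r)}T,\qquad U(r)=\frac{\sinh[(1-s)\ln(r/a)]}{1-s},\tag{11}$$

for $r\to\infty$. In the rest of the region covered by Eq. (7), the left-hand side is $r^{1-s+o(1)}$. All moments of the pair size are therefore finite at every temperature. Entropy alone cannot unbind a pair.

Screening by other pairs is a many-body problem. We can address it only within the dielectric approximation of Refs. [5,7], and the rest of this section is not rigorous. In that approximation, charges are reduced by a dielectric constant $\varepsilon$, so that $w=\ln\Lambda$ grows with $\ell=\ln(R/a)$ at the rate $\alpha/\varepsilon$. With Eq. (10) and the fugacity $y$, the FA flow becomes

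$$\frac{d\varepsilon}{d\ell}=\frac{2\pi^2y^2}T,\qquad\frac{dy}{d\ell}=\left(2-\frac{\cosh w}{2\varepsilon T}\right)y,\qquad\frac{dw}{d\ell}=\frac\alpha\varepsilon.$$

For $w\gg1$, the critical trajectory is $\cosh w=4\varepsilon T$ and $\varepsilon\simeq\alpha\ell$. Deviations from it obey $\delta y''\simeq4\delta y/\ell$ and grow as $e^{4\sqrt\ell}$. At reduced temperature $t$, the correlation length then obeys $\ln\xi\simeq(\ln t)^2/16$. This is the leading singularity found in Ref. [7]. It arises on scales beyond $L_v$, where the truncated force is unreliable, and our result suggests that it survives there.

*Conclusions.*—We solved the single-vortex problem in the entire SA regime and obtained the exact exponent of its response. At and near full anisotropy, we showed that this exponent governs the vortex-antivortex force at all large distances, so that pairs are confined by a power law.

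Three questions remain. First, for strong non-linearity or $|\alpha_+|\gg\alpha^2$, we have established the exponent only in linear response, and the sign of the pair force is open. Second, we took $\mu\to0$ before $R\to\infty$. At finite mobility, retardation eventually matters, so that Eq. (10) does not by itself determine the coarsening studied in Ref. [8]. Third, like Ref. [7], we neglected the logarithmically slow renormalization of Eq. (1) by smooth fluctuations [13,14].

---

# Supplemental Material

We derive the vortex solution and its exponent in Sec. I, the force in Sec. II, and the distribution of a pair in Sec. III. We set $a=1$ and $\ell=\ln r$, and $\langle\cdot\rangle$ denotes the average over a circle of radius $r$. We use the maximum principle and standard elliptic estimates [15] throughout.

## I. A single vortex in the strongly anisotropic regime

### A. Exact solutions

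Let $c=B-iq$ with real $B$ and $q$. Choose $\tau$ with $\mathrm{Im}\,\tau>0$ such that

$$c(\alpha_x+\alpha_y\tau^2)=2(1+\tau^2),\qquad\text{i.e.,}\qquad\tau^2=-\frac{2-\alpha_xc}{2-\alpha_yc}.\tag{S1}$$

This is possible for $q\ne0$, since $\tau^2$ is then not real. It is also possible for $q=0$ if $|\alpha_{x,y}B|<2$.

For $\theta=\mathrm{Re}[c\ln W(\zeta)]$, we have $\partial_x\theta=\mathrm{Re}(cW'/W)$ and $\partial_y\theta=\mathrm{Re}(\tau cW'/W)$. By Eq. (S1), the terms proportional to $(W'/W)^2$ cancel in the following combination:

$$\nabla^2\theta+\sum_i\alpha_i(\partial_i\theta)^2=\mathrm{Re}\left[c(1+\tau^2)\frac{W''}W\right]+\frac{\alpha_x+\alpha_y|\tau|^2}2\left|\frac{cW'}W\right|^2.\tag{S2}$$

The factor $\alpha_x+\alpha_y|\tau|^2$ has the sign of $B-b$, because

$$\alpha_x^2|2-\alpha_yc|^2-\alpha_y^2|2-\alpha_xc|^2=4|\alpha_x\alpha_y|(\alpha_x-\alpha_y)(B-b).$$

It vanishes for $c=b-i$, and Eq. (S1) then gives the value of $\tau$ in Eq. (4). This proves Eq. (4) and its time-dependent generalization.

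### B. Universality of the logarithmic term

For $B\ne b$, the functions $\theta_B=\mathrm{Re}(c\ln\zeta)$ serve as barriers. Let $\theta$ be a stationary solution with winding number $q$ in an annulus. Then $d=\theta-\theta_B$ is single-valued and obeys

$$\nabla^2d+\mathbf V\cdot\nabla d=-\frac{(\alpha_x+\alpha_y|\tau|^2)|c|^2}{2|\zeta|^2},\qquad V_i=\alpha_i\partial_i(\theta+\theta_B).\tag{S3}$$

Thus, for $c\neq0$, $d$ has no local minimum if $B>b$ and no local maximum if $B<b$.

Now let $\theta$ be a vortex on $r\ge1$ with $|\nabla\theta|=O(1/r)$. We call $\langle r\partial_r\theta\rangle$ its *flux*, and set $M(\ell)=\int_0^\ell\langle r\partial_r\theta\rangle\,d\ell$. Then $d=M-B\ell+O(1)$.

Suppose that $B\equiv\limsup M/\ell$ exceeds $b$, and choose $\ell_n\to\infty$ with $M(\ell_n)/\ell_n\to B$. Add $\kappa[1+(\ell-\ell_n/2)^2]^{1/2}$ to $d$. Since $|\mathbf V|=O(1/r)$, the left-hand side of Eq. (S3) remains negative for a small $\kappa>0$ independent of $n$. However, the sum equals $\kappa\ell_n/2+o(\ell_n)$ at $\ell=0$ and $\ell=\ell_n$, and is at most $o(\ell_n)$ at $\ell_n/2$. It therefore has an interior minimum, which is impossible. The lower limit is treated in the same way, and hence

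$$M(\ell)=b\ell+o(\ell).\tag{S4}$$

### C. The anomalous exponent

Linearization around $\theta_*$ gives $\mathcal L=\nabla^2+\mathbf V\cdot\nabla$ with $V_i=2\alpha_i\partial_i\theta_*$. Equation (S1) and $\alpha_x+\alpha_y|\tau|^2=0$ imply

$$\mathbf V\cdot\nabla\zeta=2(\nabla\zeta)^2/\zeta.$$

This complex equation fixes the real vector $\mathbf V$. It is unchanged if we rotate the axes or multiply $\zeta$ by a constant. We may therefore take $\zeta=\sqrt{1+k}\,X+i\sqrt{1-k}\,Y$, where $k=|1+\tau^2|/(1+|\tau|^2)$. This gives the operator in Eq. (5). The value of $k$ follows from

$$1-k^2=\frac{4(\mathrm{Im}\,\tau)^2}{(1+|\tau|^2)^2}=\frac{m^2-b^2}{1+m^2}.$$

With $p=1+k\cos2\vartheta$, the ansatz $r^sf(\vartheta)$ leads to

$$(p^2f')'+(s^2p^2+4ksp\cos2\vartheta)f=0.\tag{S5}$$

The associated lowest eigenvalue on $|\vartheta|<\pi/2$, with $f(\pm\pi/2)=0$, is

$$\lambda(s)=-s^2+\min_f\frac{\int(p^2f'^2-4ksp\cos2\vartheta\,f^2)\,d\vartheta}{\int p^2f^2\,d\vartheta}.$$

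It is strictly concave in $s$, and $\lambda(0)>0$. Since $\mathcal LX=4kX/(pr^2)$ is positive for $X>0$, the trial function $\cos\vartheta$ gives $\lambda(1)<0$. Hence $\lambda$ has exactly one positive zero, and it lies in $(0,1)$. This zero defines $s$.

For $k\to1$, take a trial function equal to one except within a distance $\sqrt{1-k}$ of the endpoints, where it falls linearly to zero. Its gradient term tends to zero, while $\int p\cos2\vartheta\,d\vartheta\to\pi/2$. Thus $\lambda$ becomes negative at any fixed positive argument, and $s\to0$.

The eigenfunction extends by odd reflection to a smooth periodic function $f=\sum_{n=1,3,\dots}f_n\cos n\vartheta$. Equation (S5) is of Ince's type, for which continued fractions are a classical tool [16]. Writing Eq. (5) as

$$r^2\nabla^2\delta\theta+k\nabla^2[(X^2-Y^2)\delta\theta]=0,$$

we obtain $d_nf_n+k(f_{n-2}+f_{n+2})=0$, with $f_{-1}=f_1$.

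For $n\ge3$ we have $d_n>2$, and $d_n\to2$ at large $n$. Smoothness selects the decaying solution of the recursion. Its ratios $t_n=-f_n/f_{n-2}$ satisfy $t_n=k/(d_n-kt_{n+2})$ and $0<t_n<k$. The equation for $n=1$ is then Eq. (6). It follows that $1-s<2k$, and that $f=\cos\vartheta+O(k)$ together with its derivative.

## II. Interaction of a vortex and an antivortex

In this section $|b|\le b_{\max}$, so that $\alpha_+=O(\alpha^2)$ and $k=O(\alpha)$. The letter $C$ and the symbol $O$ stand for constants that depend only on $b_{\max}$ and $\rho$. We take $\alpha$ small in terms of these constants.

### A. Complex formulation

With $z=x+iy$, $g=u_x-iu_y$, and $\bar\partial=(\partial_x+i\partial_y)/2$, Eq. (2) reads

$$\bar\partial g=-i\pi n-N(g),\qquad N(g)=\tfrac12\left(\alpha_+|g|^2+\alpha\,\mathrm{Re}\,g^2\right).\tag{S6}$$

We use the identity $\int_{|z|<r}\bar\partial h\,d^2z=\pi\langle zh\rangle$ and the similarity principle of Bers and Vekua [17], in the following form.

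Suppose that $|\bar\partial h|\le C\alpha|h|/(1+r)$ inside or outside a circle around the origin. Then $h=e^\sigma H$, where $H$ is holomorphic and

$$\sigma(z)=\frac1\pi\int\frac{\bar\partial h}h(z')\left[\frac1{z-z'}-\frac1{z_0-z'}\right]d^2z'.$$

We choose $z_0$ on the bounding circle. Splitting the integral at $|z'|=2\max(|z_1|,|z_2|)$ gives

$$|\sigma(z_1)-\sigma(z_2)|\le C\alpha\left(1+\left|\ln\frac{1+|z_1|}{1+|z_2|}\right|\right).\tag{S7}$$

Thus, $e^\sigma$ is constant on each circle up to a factor $1+O(\alpha)$, and varies at most as $r^{\pm C\alpha}$.

### B. Bounds uniform in the system size

Write $\mathbf u=\mathbf u_0+\nabla\psi$, where $\mathbf u_0$ is the $XY$ field of the two cores and $\psi=0$ on the rim. The difference of two solutions $\psi$ obeys a linear elliptic equation without a zeroth-order term, so the solution is unique. The Green function of the disc gives

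$$g(z)=g_0(z)-\frac1\pi\int N(g(z'))\left[\frac1{z-z'}+\frac{\bar z'}{L^2-z\bar z'}\right]d^2z'.\tag{S8}$$

Let $\omega=\sum_\pm(1+|z-z_\pm|)^{-1}$. We assume for the moment that $|g|\le K\omega$, so that $|N|\le K^2\alpha\omega^2$, and show that this bound improves itself.

The image kernel in Eq. (S8) is at most $1/|z-z'|$, and at most $2|z'|/L^2$ for $|z'|<L/2$. Since $L\ge R^2$, it contributes $O(K^2\alpha/L)$.

In the direct term, we single out three regions:

- the two discs $|z'-z_\pm|<r_\pm$, where $r_\pm=\min(|z-z_\pm|,R/2)$;
- the annulus $R<|z'|<|z|$, which is empty for $|z|<R$.

In each region we replace $z'$ in the kernel by the center $z_c$ of the region. This changes the kernel by $|z'-z_c|/(|z-z_c||z-z'|)$. The integral of $\omega^2$ against this difference is $O(\omega(z))$, and so is the integral of $\omega^2/|z-z'|$ over the rest of the sample. Hence

$$g=g_0+\sum_\pm\frac{b_\pm(r_\pm)}{z-z_\pm}+\frac{b_0(|z|)}z+O(K^2\alpha\omega),\tag{S9}$$

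where $b_\pm$ and $b_0$ are the integrals of $-N/\pi$ over the three regions. By the divergence theorem, $b_\pm$ are the fluxes through circles around the vortices. The flux through a circle $|z|=r\ge R$ is $b_++b_-+b_0+O(K^2\alpha)$.

It remains to bound the fluxes. Consider one of the annuli $1<|z-z_\pm|<R/2$ or $R<|z|<L$. There, the flux changes with $\ell$ at a rate of at most $CK^2\alpha$. Suppose that it rises from some $B_0\ge b_{\max}$ to $B_0+2$, and compare $\theta$ with $\theta_B$ for $B=B_0+1$.

The derivative of $\langle\theta-\theta_B\rangle$ with respect to $\ell$ is the flux minus $B$. It is below $-1/2$ on an initial interval of length $1/(2CK^2\alpha)$, and above $1/2$ on a final interval of the same length. Around each circle, $\theta-\theta_B$ varies by at most $CK$. For small $\alpha$, it therefore has an interior minimum, contradicting Eq. (S3). A fall from $-B_0$ to $-B_0-2$ is excluded in the same way.

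Since $b_\pm=O(K^2\alpha)$ at the edge of the cores, this bounds $b_\pm$, and then $b_0$, independently of $K$, $R$, and $L$. Equation (S9) now gives $|g|\le(C_0+CK^2\alpha)\omega$, with $C_0$ independent of $K$. For $K=2C_0$ and small $\alpha$, this is strictly better than the assumed bound.

We can thus continue the solution from $\alpha=0$ at fixed $b$. The linearized Dirichlet problem is invertible by the maximum principle, and elliptic estimates provide compactness. The solution therefore exists and obeys Eq. (S9) with a fixed $K$.

The same argument applies to one vortex at the center of the disc. Letting $L\to\infty$ along a subsequence, we obtain an isolated vortex

$$g_1=\frac{c(r)}z+O\!\left(\frac\alpha r\right),\qquad c=\tilde b(r)-i\equiv\frac{e^{-2i\gamma(r)}}{\sin2\gamma(r)},\qquad r\ge1.\tag{S10}$$

Its flux $\tilde b$ is bounded, so $\gamma$ stays in a closed subinterval of $(0,\pi/2)$. Also, $\gamma(1)=\pi/4+O(\alpha)$. Because $\langle z^{-2}\rangle=0$, we have

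$$d\tilde b/d\ell=-2r^2\langle N(g_1)\rangle=O(\alpha^2).$$

By uniqueness, $g_1$ is odd in $z$, so there is no self-force: $\int\rho g_1=0$. In the FA case, the symmetry $x\leftrightarrow y$, $\theta\to-\theta$ reverses the flux. Then $\tilde b=0$ and $\gamma=\pi/4$.

### C. Response function of the isolated vortex

Let $A=\alpha_+\bar g_1+\alpha g_1$, so that $N(g_1+h)=N(g_1)+\mathrm{Re}(Ah)+N(h)$. For a complex constant $\nu$, we solve the adjoint equation

$$\bar\partial j=A\,\mathrm{Re}\,j+\pi\nu\rho.\tag{S11}$$

Convolution with $1/|z|$ maps $(1+r)^{-3/2}$ to $O((1+r)^{-1/2})$. Iteration of Eq. (S11) therefore converges, with

$$j=\nu\,(\rho*z^{-1})+O\big(\alpha|\nu|(1+r)^{-1/2}\big).$$

Apply Eq. (S7) to $zj$ for $r>1$. The holomorphic factor grows more slowly than $r$ and is thus regular at infinity. It equals $\nu[1+O(\alpha)]$ on $r=1$, and hence everywhere. Therefore $J(r)=\langle zj\rangle$ never vanishes for $\nu\ne0$, and $zj=J[1+O(\alpha)]$ on every circle. Averaging Eq. (S11) with the help of Eq. (S10), we obtain

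$$\frac{dJ}{d\ell}=2r^2\langle A\,\mathrm{Re}\,j\rangle=\alpha c\bar J+O(\alpha^2)|J|.$$

Set $J=e^{-i\gamma}(y_1+iy_2)$. Since $d\gamma/d\ell=O(\alpha^2)$,

$$\frac{dy_{1,2}}{d\ell}=\pm\alpha|c|\,y_{1,2}+O(\alpha^2)|J|.\tag{S12}$$

The ratio $t=y_2/y_1$ obeys $dt/d\ell=-2\alpha|c|t+O(\alpha^2)(1+t^2)$, where $|c|\ge1$. For a suitable $C$, the cone $|y_2|\le C\alpha|y_1|$ is thus preserved as $\ell$ increases. Likewise, the cone $|y_1|\le C\alpha|y_2|$ is preserved as $\ell$ decreases.

We define $\Lambda(r)$ as $y_1(r)$ for the solution that starts from $(y_1,y_2)=(1,0)$ at $r=1$. This solution stays in the first cone, and $d\ln\Lambda/d\ell=\alpha|c|+O(\alpha^2)$.

As a second solution, take the one with $y_1=0$ at the final radius. It can be normalized to start from $(O(\alpha),1)$, and it ends at $y_2=\Lambda^{-1+O(\alpha)}=\Lambda^{-1}+O(\alpha)$. By linearity, for $\nu=e^{-i\pi/4}(\nu_1+i\nu_2)$ with $|\nu|=1$,

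$$J=e^{-i\gamma}\left(\Lambda\nu_1+i\nu_2/\Lambda\right)+O(\alpha\Lambda).\tag{S13}$$

### D. Calculation of the force

Move the origin to the vortex, so that the antivortex is at $-Z$ with $Z=Re^{i\phi}$. In the disc $r<R/2$, the difference $h=g-g_1$ satisfies

$$\bar\partial h=-\mathrm{Re}(Ah)-N(h),$$

and hence $|\bar\partial h|\le C\alpha|h|/(1+r)$. On the boundary of this disc, $|h|\le C/R$. Equation (S7) and the maximum modulus principle give

$$|h|\le\frac CR\left(\frac R{1+r}\right)^{C\alpha}.\tag{S14}$$

It follows that

$$b_+(R/2)-\tilde b(R/2)=-\frac1\pi\int_{r<R/2}[N(g)-N(g_1)]\,d^2z=O(\alpha).$$

The same holds for $b_-$, since the isolated antivortex is the mirror image of the vortex. Subtracting Eq. (S10) from Eq. (S9), we find on the circle $r=R/2$

$$h=\frac{\bar c}{z+Z}+O\!\left(\frac\alpha R\right),\qquad\langle h\rangle=\frac{\bar c}Z+O\!\left(\frac\alpha R\right).\tag{S15}$$

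From here on, $c$, $\gamma$, and $\Lambda$ are evaluated at $r=R/2$. These are the values that appear in the main text.

By Eq. (S11), $\mathrm{Re}\,\bar\partial(jh)=\pi\rho\,\mathrm{Re}(\nu h)-N(h)\,\mathrm{Re}\,j$. Integration over the disc yields the exact relation

$$\mathrm{Re}\left(\nu\int\rho h\,d^2z\right)=\mathrm{Re}\langle zjh\rangle+\frac1\pi\int_{r<R/2}N(h)\,\mathrm{Re}\,j\,d^2z.\tag{S16}$$

Since there is no self-force, the left-hand side equals $-(\nu_1\mathbf e_1+\nu_2\mathbf e_2)\cdot\mathbf F_+$. The last term is $O(\alpha\Lambda/R)$, by Eq. (S14) and the bound $|j|\le C\Lambda/(1+r)$. By Eqs. (S13) and (S15), the boundary term is

$$\mathrm{Re}\langle zjh\rangle=\frac{\Lambda\nu_1\cos(\phi-\gamma)+\Lambda^{-1}\nu_2\sin(\phi-\gamma)}{R\sin2\gamma}+O\!\left(\frac{\alpha\Lambda}R\right).$$

This proves Eq. (7). The reflection $y\to-y$ reverses both charges, so that $\mathbf F_-(\phi)=\mathrm{diag}(1,-1)\,\mathbf F_+(\pi-\phi)$. Equation (9) follows.

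### E. Growth of the amplification factor

Equation (S12) fixes the growth rate of $\Lambda$ only up to $O(\alpha^2)$. To obtain it exactly, we compare with the mode of Sec. I C. Let $g_*$, $A_*$, $c_*$, and $\gamma_*$ refer to the exact vortex (4).

The function $P=(\partial_x-i\partial_y)(r^sf)$ solves $\bar\partial P=-\mathrm{Re}(A_*P)$. It has the form $P=r^{s-1}[v+O(\alpha)]$, with a constant $v$ of modulus $1+O(\alpha)$. Averaging its equation gives

$$(1-s)v=\alpha\bar c_*\bar v+O(\alpha^2).$$

Since $s<1$, this implies $v=e^{i\gamma_*}+O(\alpha)$, after a choice of the sign of $f$.

For the solution $j$ that defines $\Lambda$, consider

$$I(r)=\mathrm{Re}\langle zjP\rangle=\Lambda r^{s-1}[\cos(\gamma-\gamma_*)+O(\alpha)].$$

The bracket is bounded away from zero. Moreover,

$$\frac{dI}{d\ell}=2r^2\big\langle\mathrm{Re}\,j\;\mathrm{Re}[(A-A_*)P]\big\rangle.$$

With $\delta(\ell)=\max_{|z|=r}r|g_1-g_*|$, we conclude that

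$$|d\ln I/d\ell|\le C\alpha\,\delta(\ell).\tag{S17}$$

To estimate $\delta$, apply Eq. (S7) to the bounded function $z(g_1-g_*)=e^\sigma H$ on $r>1$. Again $H$ is regular at infinity, so $H=H(\infty)+O(1/r)$. The two fields have the same winding, and hence $\langle z(g_1-g_*)\rangle=\tilde b-b$. Therefore

$$\delta\le C|\tilde b-b|+Cr^{-1/2}.$$

In the FA case, $\tilde b=b=0$, so $\int_0^\infty\delta\,d\ell\le C$. Also $\gamma=\gamma_*$ and $I(1)=1+O(\alpha)$. Equation (S17) then gives $\Lambda=r^{1-s}[1+O(\alpha)]$ for all $r\ge1$. This proves Eq. (10).

In the general case there are two possibilities:

- If $H(\infty)=0$, then $\delta=O(r^{-1/2})$.
- If $H(\infty)\ne0$, the real function $\tilde b-b$ does not vanish at large $r$ and thus has a fixed sign. Equation (S4) then implies $\int_0^\ell|\tilde b-b|\,d\ell=o(\ell)$.

In both cases Eq. (S17) gives $\ln I=o(\ell)$, which proves Eq. (8).

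## III. Stationary distribution of a pair

All bounds on $\mathbf F$ are uniform in $L$, so they hold for any limit $L\to\infty$ of the force. By Eq. (3) and Itô's formula, the size of the pair obeys

$$dR=2\mu\left(\hat{\mathbf R}\cdot\mathbf F+\frac TR\right)dt+\sqrt{4\mu T}\,d\mathcal B,$$

where $\mathcal B$ is a Brownian motion, with reflection at $R=2$.

We have shown that $-G_2(R)\le\hat{\mathbf R}\cdot\mathbf F\le-G_1(R)$ for all orientations. In general, $G_1=\Lambda/(3R)$ and $G_2=C\Lambda/R$. In the FA case, we can take $G_{1,2}=(1\mp C\alpha)U'(R)$.

One-dimensional diffusions driven by the same noise and started from the same point remain ordered if their drifts are ordered [18]. Hence $R(t)$ lies between two processes with the normalizable stationary densities

$$\mathcal P_{1,2}(R)\propto R\exp\left[-\frac1T\int_2^RG_{1,2}(r)\,dr\right].$$

The upper process ensures that the pair has a stationary state at every $T$. The tail of this state lies between the tails of $\mathcal P_2$ and $\mathcal P_1$. This proves Eq. (11) and the statement that follows it.
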